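\documentclass[letterpaper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{subsection}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\PT}{P^{\mathrm{TASEP}}}
\newcommand{\PB}{P^{\mathrm{Boson}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{abstract}
We give a bijective proof of Corwin's intertwining relation between the $(q,\mu,\nu)$-Boson process and the $(q,\mu,\nu)$-TASEP, including its version with site and time dependent parameters. The jump distribution is the law of the number of ones in a weighted binary word. The moment symmetry behind the intertwining then holds term by term, under the cyclic rotation $uv\mapsto vu$. No summation formula and no recurrence for the moments is needed.
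\end{abstract}

\title[Intertwining by rotating words]{Intertwining the $(q,\mu,\nu)$-Boson process and $(q,\mu,\nu)$-TASEP by rotating words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{s.intro}

The $(q,\mu,\nu)$-Boson process and $(q,\mu,\nu)$-TASEP, now usually called the $q$-Hahn processes, are discrete time particle systems due to Povolotsky \cite{Pov}. The main theorem of Corwin's paper \cite{Cor} says that their transition matrices are intertwined. It extends the $\nu=0$ dualities of \cite{BCS,BC}, and it is the starting point for the exact formulas in \cite{Cor}. This paper gives a simpler proof of that theorem.

The difficulty lies in one symmetry of the jump distribution. Corwin derived it from Heine's $q$-Gauss summation. The simplest earlier proof known to us is Barraquand's \cite{Bar}, which finds a recurrence for the moments, establishes its boundary values, and concludes by uniqueness. We instead write both sides of the symmetry as sums over binary words, and observe that moving the first few letters of a word to its end matches the two sums term by term. The weights on words come from the $q$-P\'olya urn of Gnedin and Olshanski \cite{GO}.

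The rest of this section defines the processes and states the results. Section \ref{s.general} proves them, with general parameters and without relying on any outside result. The bijection is in Section \ref{s.proof}. Section \ref{s.discuss} compares the argument with earlier work and adds a converse.

\subsection{Notation}
Throughout, $q\in(-1,1)$, $\nu\in[0,1)$ and $N\geq 1$. We set $0^0=1$, and $q^{s\cdot\infty}=\one_{s=0}$ for $s\in\Z_{\geq0}$. Write
$$
(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i),\qquad \binom{m}{j}_q=\frac{(q;q)_m}{(q;q)_j\,(q;q)_{m-j}},
$$
where $n=\infty$ is allowed. The two state spaces are
$$
\YY^N=\big\{\vec y=(y_0,\ldots,y_N):y_i\in\Z_{\geq0}\big\},\qquad
\XX^N=\big\{\vec x=(x_1,\ldots,x_N)\in\Z^N:x_1>\cdots>x_N\big\}.
$$
The gaps of $\vec x\in\XX^N$ are $m_1=\infty$ and $m_i=x_{i-1}-x_i-1$ for $2\leq i\leq N$.

\subsection{The jump distribution and its symmetry}
For $\mu\in\R$ and integers $0\leq j\leq m$, put
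\begin{equation}\label{e.phi}
\varphi_{q,\mu,\nu}(j|m)=\binom{m}{j}_q\,c(m,j),\qquad
c(m,j)=\frac{(\mu;q)_{m-j}}{(\nu;q)_m}\prod_{i=0}^{j-1}(\mu-\nu q^i).
\end{equation}
For $\mu\neq0$ the last product is $\mu^j(\nu/\mu;q)_j$, so these are the weights of \cite{Pov,Cor}. Let $\varphi_{q,\mu,\nu}(j|\infty)$ be the limit of $\varphi_{q,\mu,\nu}(j|m)$ as $m\to\infty$. We drop the subscripts when the parameters are fixed.

The following is \cite[Proposition 1.2]{Cor}. Its proof is in Section \ref{s.proof}.

\begin{proposition}\label{p.sym}
For all $m,y\in\Z_{\geq0}$,
\begin{equation}\label{e.sym}
\sum_{j=0}^{m}\varphi(j|m)\,q^{jy}=\sum_{s=0}^{y}\varphi(s|y)\,q^{sm}.
\end{equation}
If $|\mu|<1$, this also holds for $m=\infty$. In that case the left side converges absolutely and the right side is $\varphi(0|y)$.
\end{proposition}

The case $y=0$ says that the weights sum to one. When $\nu\leq\mu<1$, every factor in \eqref{e.phi} is nonnegative, so $\varphi(\cdot|m)$ is a probability distribution for each $m\leq\infty$.

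\subsection{The $(q,\mu,\nu)$-Boson process and $(q,\mu,\nu)$-TASEP}
Let $\nu\leq\mu<1$. In one step of the Boson process on $\YY^N$, each site $i\geq1$ sends $s_i$ of its $y_i$ particles to site $i-1$. The $s_i$ are independent with laws $\varphi(\cdot|y_i)$. The new state $\vec y^{\,\vec s}$ has coordinates $y_i-s_i+s_{i+1}$, where $s_0=s_{N+1}=0$.

In one step of the TASEP on $\XX^N$, the state $\vec x$ becomes $\vec x+\vec\jmath$. The jumps $j_i$ are independent with laws $\varphi(\cdot|m_i)$, the gaps being measured before any particle moves. Denote the two transition matrices by $\PB$ and $\PT$.

\subsection{The intertwining relation}
Define a matrix indexed by $\XX^N\times\YY^N$ by
\begin{equation}\label{e.H}
H(\vec x;\vec y)=\one_{y_0=0}\prod_{i=1}^N q^{y_i(x_i+i)}.
\end{equation}
If $q=0$, statements about $H$ refer to the pairs $(\vec x,\vec y)$ at which it is defined, meaning that $y_0>0$ or no exponent in \eqref{e.H} is negative.

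\begin{theorem}[{\cite[Theorem 1.3]{Cor}}]\label{t.main}
For $|q|<1$, $0\leq\nu\leq\mu<1$ and $N\geq1$,
$$
\PT H=H\big(\PB\big)^{\top}.
$$
\end{theorem}

\begin{corollary}\label{c.dual}
For $\vec x\in\XX^N$, $\vec y\in\YY^N$ and $t\in\Z_{\geq0}$, the two chains started from $\vec x$ and $\vec y$ satisfy
$$
\EE^{\vec x}\big[H(\vec x(t);\vec y)\big]=\EE^{\vec y}\big[H(\vec x;\vec y(t))\big].
$$
\end{corollary}

Both statements are contained in the results of the next section.

\section{General parameter intertwining}\label{s.general}

\subsection{Site and time dependent parameters}
As in \cite[Section 2.1]{Cor}, take $a_1,\ldots,a_N>0$ and $\mu_t\in[\nu,1)$ for $t\geq1$. In the step ending at time $t$, site $i$ and particle $i$ use the weights $\varphi_i=\varphi_{q,a_i\mu_t,\nu}$. Thus
\begin{align*}
\big(\PT_t f\big)(\vec x)&=\sum_{\vec\jmath}\ \prod_{i=1}^N\varphi_i(j_i|m_i)\,f(\vec x+\vec\jmath\,),\\
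\big(\PB_t g\big)(\vec y)&=\sum_{\vec s}\ \prod_{i=1}^N\varphi_i(s_i|y_i)\,g(\vec y^{\,\vec s}),
\end{align*}
with sums over $0\leq j_i\leq m_i$ and $0\leq s_i\leq y_i$.

We assume $a_1\mu_t<1$. This is implicit in \cite{Cor}, since otherwise the weights $\varphi_1(\cdot|\infty)$ either all vanish or are not summable, and the first particle has no jump law. The matrices are stochastic when all $a_i\mu_t$ lie in $[\nu,1)$, but the next theorem does not need positivity.

\subsection{Intertwining}
Theorem \ref{t.main} is the case $a_i\equiv1$, $\mu_t\equiv\mu$ of the following result. The reduction to Proposition \ref{p.sym} is the same as in \cite{Cor}.

\begin{theorem}[{\cite[Theorem 2.1]{Cor}}]\label{t.general}
For every $t\geq1$,
$$
\PT_tH=H\big(\PB_t\big)^{\top}.
$$
\end{theorem}

\begin{proof}
We compare the entries at $(\vec x,\vec y)$. If $y_0>0$, both vanish because no particle leaves site $0$. Let $y_0=0$. Moving a Boson particle from site $i\geq2$ to site $i-1$ raises the total exponent in \eqref{e.H} by $(x_{i-1}+i-1)-(x_i+i)=m_i$. Moving one from site $1$ to site $0$ makes $H$ vanish. Since $m_1=\infty$, we get
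$$
H(\vec x+\vec\jmath\,;\vec y)=H(\vec x;\vec y)\prod_{i=1}^Nq^{j_iy_i},\qquad
H(\vec x;\vec y^{\,\vec s})=H(\vec x;\vec y)\prod_{i=1}^Nq^{s_im_i}.
$$
The two entries are therefore
$$
H(\vec x;\vec y)\prod_{i=1}^N\sum_{j=0}^{m_i}\varphi_i(j|m_i)\,q^{jy_i}
\qquad\text{and}\qquad
H(\vec x;\vec y)\prod_{i=1}^N\sum_{s=0}^{y_i}\varphi_i(s|y_i)\,q^{sm_i}.
$$
They agree factor by factor, by Proposition \ref{p.sym}.
\end{proof}

\begin{corollary}\label{c.evolution}
Suppose the matrices are stochastic, and let $h(t;\vec y)=\EE^{\vec x}\big[H(\vec x(t);\vec y)\big]$. Then $h$ is the unique solution of
$$
h(t+1;\cdot)=\PB_{t+1}\,h(t;\cdot),\qquad h(0;\cdot)=H(\vec x;\cdot).
$$
\end{corollary}

\begin{proof}
TASEP particles only move right, so $|H(\vec x(t);\vec y)|\leq|H(\vec x;\vec y)|$ and the expectations exist. Condition on $\vec x(t)$ and apply Theorem \ref{t.general}, noting that each row of $\PB_{t+1}$ has finitely many nonzero entries. This gives the recursion, which determines $h$ from $h(0;\cdot)$.
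\end{proof}

For constant parameters the recursion gives $h(t;\cdot)=(\PB)^tH(\vec x;\cdot)$, which is Corollary \ref{c.dual}.

\subsection{Proof of the symmetry}\label{s.proof}

For a word $w\in\{0,1\}^m$, let $|w|$ be its number of ones, and let $\inv(w)$ be the number of pairs $a<b$ with $w_a=0$ and $w_b=1$. Give $w$ the weight
\begin{equation}\label{e.W}
W(w)=q^{\inv(w)}\,c(m,|w|).
\end{equation}
We use two properties of these weights. The first is
\begin{equation}\label{e.count}
\sum_{w\in\{0,1\}^m,\ |w|=j}W(w)=\varphi(j|m).
\end{equation}
This is MacMahon's formula $\sum q^{\inv(w)}=\binom mj_q$ multiplied by $c(m,j)$. To check that formula, note that both sides equal $1$ for $j\in\{0,m\}$, and that splitting the sum by the last letter gives the $q$-Pascal rule $\binom mj_q=\binom{m-1}{j}_q+q^{m-j}\binom{m-1}{j-1}_q$.

The second property is
\begin{equation}\label{e.append}
W(w0)+W(w1)=W(w).
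\end{equation}
Indeed, if $w$ has length $m$ and $|w|=j$, then appending a $0$ or a $1$ multiplies $W(w)$ by
\begin{equation}\label{e.urn}
\frac{1-\mu q^{m-j}}{1-\nu q^m}\qquad\text{or}\qquad\frac{q^{m-j}(\mu-\nu q^j)}{1-\nu q^m},
\end{equation}
respectively, and these two numbers add up to $1$.

\begin{proof}[Proof of Proposition \ref{p.sym}]
For finite $m$ we may assume $y\leq m$, since exchanging $m$ and $y$ exchanges the two sides of \eqref{e.sym}. Let $u\in\{0,1\}^y$ and $v\in\{0,1\}^{m-y}$, and put $s=|u|$ and $j=|uv|$. The words $uv$ and $vu$ have the same inversions inside $u$ and inside $v$. Counting those between the two blocks gives
$$
\inv(vu)-\inv(uv)=(m-y-j+s)\,s-(y-s)(j-s)=ms-yj.
$$
The two words also have the same length and the same number of ones. Hence
\begin{equation}\label{e.rotate}
W(vu)\,q^{y|vu|}=W(uv)\,q^{m|u|}.
\end{equation}
Sum this over $u$ and $v$. On the left, $vu$ runs once through $\{0,1\}^m$, so \eqref{e.count} gives $\sum_j\varphi(j|m)q^{jy}$. On the right, \eqref{e.append} gives $\sum_vW(uv)=W(u)$, and then \eqref{e.count} gives $\sum_s\varphi(s|y)q^{sm}$. This proves \eqref{e.sym}.

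Now let $|\mu|<1$ and send $m\to\infty$. The sequences $(q;q)_n$, $(\nu;q)_n$ and $(\mu;q)_n$ are bounded, and the first two are bounded away from zero. So $|\varphi(j|m)|\leq C\prod_{i<j}|\mu-\nu q^i|$, with $C$ independent of $j$ and $m$. This bound is summable in $j$ because $|\mu-\nu q^i|\to|\mu|<1$. Dominated convergence gives the case $m=\infty$.
\end{proof}

\section{Discussion, relation to earlier work, and a converse}\label{s.discuss}

\subsection{Earlier proofs}
Write $S_{m,y}$ for the left side of \eqref{e.sym}. The proof in \cite{Cor}, which adapts the $\nu=0$ argument of \cite{BC}, first obtains $S_{m,0}=1$ from a ${}_2\phi_1$ summation. It then characterizes the moments by a triangular linear system, and verifies that the transposed array solves this system by extracting coefficients and applying Heine's formula.

Barraquand \cite{Bar} derives the recurrence
$$
(1-\nu q^m)S_{m+1,y}=(1-\nu q^y)S_{m,y+1}+\mu(q^y-q^m)S_{m,y},
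$$
which is unchanged by transposition and determines $S$ from its boundary values. The boundary value $S_{m,0}=1$ is a separate input. He takes it from \cite{Cor}, and in a remark gives an alternative by a second induction, which shifts $\mu$ and $\nu$.

In Section \ref{s.proof}, the single identity \eqref{e.rotate} replaces the recurrence and the uniqueness argument. The normalization needs no separate proof, since it is the case in which $u$ is empty. The argument also explains the symmetry: the exponents $ms$ and $yj$ differ by exactly the number of inversions that a rotation creates.

Dualities for larger families of models have been found using vertex models and quantum groups \cite{CP,Kuan,FKZ}. In particular, \cite[Section 4.9]{FKZ} obtains an extension of \eqref{e.sym} by transforming terminating ${}_3\phi_2$ series. We do not treat those models, nor do we revisit the contour integral and Fredholm determinant formulas that \cite{Cor} deduces from the intertwining.

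\subsection{Origin of the ingredients}
For $0<q<1$, $\mu=q^b$ and $\nu=q^{a+b}$ with $a,b>0$, the numbers \eqref{e.urn} are the transition probabilities of the $q$-P\'olya urn of \cite[Section 4]{GO}. Properties \eqref{e.count} and \eqref{e.append} appear there in that language, and the connection between the urn and $\varphi$ is pointed out in \cite[Section 6.6]{BP}. The inversion formula for $q$-binomial coefficients goes back to MacMahon \cite{Mac}. The effect of a cyclic shift on the inversions of a binary word is also known, for instance from work on cyclic sieving \cite[Proposition 3.2]{MRS}.

The contribution here is the observation that rotating the urn's words proves \eqref{e.sym}. We have not found this in the literature.

\subsection{Other jump distributions}
This subsection is not needed for the theorems above. Fix $0<q<1$. Following \cite{GO}, call a finite or infinite random binary sequence \emph{$q$-exchangeable} if each of its prefixes has a law of the form \eqref{e.W}, for some array $c$. The rotation argument uses nothing else about the urn. In fact, this property is equivalent to the symmetry.

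\begin{proposition}\label{p.converse}
For each $m\in\Z_{\geq0}$, let $\psi(\cdot|m)$ be a probability distribution on $\{0,\ldots,m\}$. Then $\psi$ satisfies \eqref{e.sym} for all finite $m$ and $y$ if and only if there is a $q$-exchangeable sequence $(\xi_i)_{i\geq1}$ such that $\xi_1+\cdots+\xi_m$ has law $\psi(\cdot|m)$ for every $m$.
\end{proposition}

\begin{proof}
Given such a sequence, its prefix probabilities satisfy \eqref{e.W}, \eqref{e.count} and \eqref{e.append}, with $\psi$ in place of $\varphi$. Summing \eqref{e.rotate} gives the symmetry.

Conversely, put $G_m(z)=\sum_j\psi(j|m)z^j$ and suppose that $G_m(q^y)=G_y(q^m)$ for all $m,y$. Define a probability measure $W_m$ on $\{0,1\}^m$ by \eqref{e.W}, with $c(m,j)=\psi(j|m)/\binom mj_q$. By Kolmogorov's extension theorem, it suffices to show that these measures are consistent.

Fix $M$ and sample a word from $W_M$. Summing out the last letter preserves the form \eqref{e.W}, because $\inv(u0)-\inv(u)$ and $\inv(u1)-\inv(u)$ depend only on the length of $u$ and on $|u|$. So this word is $q$-exchangeable. Let $F_y$ be the generating polynomial of the number of ones among its first $y$ letters. Then $F_M=G_M$, and rotation gives $F_k(q^y)=F_y(q^k)$ for $k,y\leq M$.

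Let $y<M$, and assume inductively that $F_k=G_k$ for all $k<y$. For $k\in\{0,\ldots,y-1\}\cup\{M\}$,
$$
F_y(q^k)=F_k(q^y)=G_k(q^y)=G_y(q^k).
$$
Thus $F_y$ and $G_y$, which have degree at most $y$, agree at $y+1$ distinct points and are equal. A measure of the form \eqref{e.W} is determined by the law of the number of ones. Hence the prefix of length $y$ has law $W_y$, as required.
\end{proof}

\end{document}
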